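\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Opp}{\mathrm{Opp}}
\newcommand{\lines}{\mathcal{L}}
\newcommand{\girth}[1]{\mathcal{GIRTH}_{\geq #1}}
\newcommand{\girthplus}[1]{\mathcal{GIRTH}^+_{\geq #1}}

\begin{document}

\title{Graph roots of girth $2r+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$-th powers of graphs of girth at least $2r+3$ can be recognized in polynomial time, and Farzad and Karimi conjectured NP-completeness for girth $2r+1$. The value in between has been understood only for squares, where the problem is polynomial. We prove that cubes of graphs of girth at least $8$ can be recognized in time $n^{O(\log^2 n)}$, so this problem is not NP-complete unless all of NP has quasipolynomial algorithms. For bipartite roots we give a polynomial time reduction to graph isomorphism. We also show that isomorphism testing is unavoidable: whenever $r\geq 3$ and $r+1$ is divisible by $3$ or $4$, recognition at girth $2r+2$ is at least as hard as the isomorphism problem for incidence graphs of projective planes or of generalized quadrangles, respectively.
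\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

The \emph{$r$-th power} $H^r$ of a finite, simple, connected graph $H$ is obtained by joining all pairs of distinct vertices at distance at most $r$, and $H$ is then an \emph{$r$-th root} of $H^r$. Following \cite{AA}, we write $\girth{g}$ for the class of connected graphs with no cycle shorter than $g$, and $\girthplus{g}$ for those of them with minimum degree at least two. For fixed $r\geq 2$ and $g$ we consider the following problem.

\medskip
\begin{tabular}{lll}
  & \textbf{Problem.} & $r$-TH-POWER-OF-$\girth{g}$-GRAPH\\
  & \textbf{Instance.} & A graph $G$ with $n$ vertices.\\
  & \textbf{Question.} & Does $G$ have an $r$-th root in $\girth{g}$?
\end{tabular}
\medskip

Without a girth restriction, recognizing squares is NP-complete \cite{MotSud}, and so is recognizing $r$-th powers of bipartite graphs for every $r\geq 3$ \cite{LeNg}. Powers of trees can be recognized in polynomial time \cite{KeaCor}. For squares the transition is known exactly: the problem is polynomial for $g\geq 6$, by Farzad, Lau, Le and Tuy \cite{FLLT}, and NP-complete for $g\leq 5$, by Farzad and Karimi \cite{FK}.

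For higher powers, Le and Nguyen \cite{LeNg} found a polynomial algorithm for $r=3$, $g=10$. Adamaszek and Adamaszek \cite{AA} found one for every $r$ and $g=2r+3$, proved NP-completeness for $g\leq r+1$, and asked for a complete dichotomy in terms of $g$. Farzad and Karimi \cite{FK} conjectured NP-completeness for $g=2r+1$. Neither the algorithms nor this conjecture cover $g=2r+2$, and we know of no earlier result on the complexity of this case for any $r\geq 3$.

The algorithms of \cite{AA,FLLT} guess a small part of the root and then deduce the rest. For squares this still works at girth $2r+2=6$, since a path with two edges determines the root \cite{AA6}. For cubes it fails. Let $H$ be $K_{a,a}$ with every edge subdivided once, a graph of girth $8$. Every permutation of one side of $K_{a,a}$ that leaves all other vertices of $H$ in place is an automorphism of $H^3$. Hence exponentially many roots of $H^3$ agree with $H$ on any given bounded set of edges.

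\medskip
\paragraph{\textbf{Our contribution.}} The main result is an algorithm for cubes which places no restriction on the root other than its girth.

\begin{theorem}
\label{theorem:cubes}
Given a graph $G$ with $n$ vertices, one can find a cube root of $G$ in $\girth{8}$, or decide that there is none, in time $n^{O(\log^2 n)}$. The same task for bipartite roots in $\girth{8}$ can be solved in polynomial time with an oracle for graph isomorphism.
\end{theorem}

Thus, unless every problem in NP has a quasipolynomial algorithm, NP-completeness for cubes cannot extend to girth $8$, one more than the value conjectured in \cite{FK}.

By analogy with squares one might expect a polynomial algorithm. Our second result shows what stands in the way, for half of all values of $r$. A \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$. It is \emph{thick} if its minimum degree is at least three. For $m=3$ and $m=4$ the thick ones are the incidence graphs of projective planes and of thick generalized quadrangles.

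\begin{theorem}
\label{theorem:hard}
Let $r\geq 3$ and suppose that $m\in\{3,4\}$ divides $r+1$. Then the isomorphism problem for thick generalized $m$-gons is polynomial time Turing reducible to $r$-TH-POWER-OF-$\girth{2r+2}$-GRAPH, and also to its version with bipartite roots.
\end{theorem}

Miller \cite{Miller} tested isomorphism of projective planes in time $n^{O(\log\log n)}$ in 1978. To our knowledge no polynomial algorithm has been found, either for planes or for quadrangles. The two theorems place the recognition of cubes of bipartite graphs of girth at least $8$ between quadrangle isomorphism and graph isomorphism. For $r\geq 4$ we do not obtain a matching upper bound, although the first step of our algorithm works for all $r$.

Section \ref{section:auxiliary} collects some basic facts. In Section \ref{section:parity} we show, for every $r$, that a bounded piece of the root reveals the parity of all distances up to $r$. Section \ref{section:algorithm} uses this to find cube roots without leaves, and Section \ref{section:leaves} completes the proof of Theorem \ref{theorem:cubes}. Theorem \ref{theorem:hard} is proved in Section \ref{section:hardness}.

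\section{Auxiliary results}
\label{section:auxiliary}

Let $H\in\girth{2r+2}$ and $G=H^r$, both with vertex set $V$. Distances, paths and neighbourhoods $N(v)$ refer to $H$ unless we say otherwise. The ball $B_v=\{u:\dist(u,v)\leq r\}$ can be read from $G$. We split it according to parity:
$$P_v=\{u\in B_v:\dist(u,v)\equiv r-1 \pmod 2\},\qquad R_v=B_v\setminus P_v.$$
Note that $u\in P_v$ if and only if $v\in P_u$. The girth condition has the following consequences, which we use throughout.
\begin{itemize}
\item[(F1)] A non-backtracking walk of length at most $r+1$ is a shortest path. If its length is at most $r$, it is the only shortest path between its ends.
\item[(F2)] The set $B_v$ induces a tree in $H$, with bipartition $P_v\cup R_v$.
\item[(F3)] A vertex lies in $R_v$ if and only if it has a neighbour in $P_v$. If it is at distance $r$ from $v$, this neighbour is unique.
\end{itemize}

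\begin{lemma}
\label{lemma:walk}
Let $v_{-s},\ldots,v_0,\ldots,v_s$ be a non-backtracking walk, where $0\leq s\leq r$. Then $\bigcap_i B_{v_i}$ is the ball of radius $r-s$ around $v_0$.
\end{lemma}
\begin{proof}
The ball is contained in the intersection by the triangle inequality. If $w$ is in the intersection, the walk is a path in the tree induced by $B_w$. One of its two halves leads from $v_0$ away from $w$, so $\dist(w,v_0)+s\leq r$.
\end{proof}

If $H$ is not a tree, its \emph{core} is the graph in $\girthplus{2r+2}$ that remains after repeated rounds of deleting all leaves. The next lemma is proved in \cite[Section 4]{AA} for girth $2r+3$, by the same argument.

\begin{lemma}
\label{lemma:core}
If $H$ is not a tree, the vertex set of its core can be computed from $G$ in polynomial time.
\end{lemma}
\begin{proof}
A vertex $u$ that survives $r$ rounds is the middle of a non-backtracking walk of length $2r$. By Lemma \ref{lemma:walk}, $B_u\subseteq B_v$ then forces $v=u$. If $u$ is deleted within $r$ rounds and $v$ is its last neighbour, then $B_u\subseteq B_v$. So $G$ determines the survivors of $r$ rounds. Deleting leaves does not change the remaining distances, so we can iterate.
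\end{proof}

We also need a result on tree roots, which rests on the algorithm of \cite{KeaCor}.

\begin{lemma}[{\cite[Lemma 2.2]{AA}}]
\label{lemma:tree}
Given a graph $G$, a vertex $v$ and disjoint sets $T^{(1)},\ldots,T^{(r)}$ of other vertices, one can find in polynomial time a tree $T$ with $T^r=G$ in which $T^{(d)}$ is the set of vertices at distance $d$ from $v$ for $d=1,\ldots,r$, or decide that there is none.
\end{lemma}

\section{Recovering the parity of distances}
\label{section:parity}

A \emph{seed} of $H\in\girthplus{2r+2}$ is a non-backtracking walk $v_{-r},\ldots,v_r$ in $H$. Every such graph has a seed, and for fixed $r$ we can afford to try all $n^{2r+1}$ candidates.

\begin{theorem}
\label{theorem:parity}
Let $H\in\girthplus{2r+2}$. Given $H^r$ and a seed of $H$, one can compute all the sets $P_v$ in polynomial time.
\end{theorem}
\begin{proof}
Lemma \ref{lemma:walk} gives the balls of radii $0,\ldots,r$ around $v_0$. The ball of radius $j+r$ is the union of the sets $B_u$ over the ball of radius $j$. Hence we know $P_{v_0}$, and we know the \emph{level} $\dist(v_0,v)$ of every vertex $v$.

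We process the vertices in order of level. Given $b\neq v_0$, call a vertex $a$ of the previous level a \emph{candidate} if $b\in B_a$, the distance $\dist(a,b)$ is odd, and $P_a\subseteq B_b$. These conditions can be tested since $P_a$ is known. We claim that
\begin{equation}
\label{eq:parity}
P_b=\bigcup_{a\text{ a candidate}} (B_b\cap R_a).
\end{equation}
A neighbour $a$ of $b$ on the previous level is a candidate and satisfies $P_b\subseteq R_a$. This gives one inclusion.

For the other, let $a$ be any candidate. Suppose that $u,u'\in P_a$ have a common neighbour $w$. If $w\in B_b$, then the distances from $b$ to $u$ and $u'$ have the same parity by (F2). If $w\notin B_b$, both distances equal $r$. Any two elements of $P_a$ are connected by a chain of such pairs, so $P_a$ lies entirely in $P_b$ or entirely in $R_b$. If $r$ is odd, then $a\in P_a\cap R_b$. If $r$ is even, then $a\in P_b$ and $N(a)\subseteq P_a\cap R_b$. In both cases $P_a\subseteq R_b$. By (F3), every vertex of $B_b\cap R_a$ therefore has a neighbour in $R_b$, and by (F2) it lies in $P_b$. This proves \eqref{eq:parity}.
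\end{proof}

Parity often determines the root. Say that $H$ has a \emph{dead end} if there are vertices $b,z$ at distance $r+1$ with $N(z)\subseteq B_b$. Graphs in $\girthplus{2r+3}$ have no dead ends.

\begin{corollary}
\label{corollary:deadend}
For every fixed $r$, all the $r$-th roots of a given graph that belong to $\girthplus{2r+2}$ and have no dead end can be found in polynomial time.
\end{corollary}
\begin{proof}
It suffices to show that in such a root a vertex $b\in B_a$ is adjacent to $a$ if and only if $t=\dist(a,b)$ is odd and $P_a\subseteq B_b$. Neighbours satisfy these conditions. Suppose that they hold with $t\geq 3$. Extend the path from $b$ to $a$ to a path of length $r+1$, ending at $z$. The neighbours of $z$ are at distance $r-t$ or $r-t+2$ from $a$. So $N(z)\subseteq P_a\subseteq B_b$, which is a dead end.
\end{proof}

\section{Algorithm for cube roots in $\girthplus{8}$}
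\label{section:algorithm}

In this section $r=3$. Thus $P_v$ consists of the vertices at distance $0$ or $2$ from $v$, and $R_v$ of those at distance $1$ or $3$. To prepare for roots with leaves, we allow some neighbourhoods to be prescribed.

\begin{theorem}
\label{theorem:leafless}
Let $H\in\girthplus{8}$. Suppose that we are given $G=H^3$, all the sets $P_v$, and the sets $N(w)$ for $w$ in some $W\subseteq V$. Then in time $n^{O(\log^2 n)}$ one can find a cube root $H'\in\girthplus{8}$ of $G$ with the same sets $P_v$ and the same neighbourhoods of the vertices of $W$. If $H$ is bipartite, then $H'\cong H$, and polynomial time with a graph isomorphism oracle suffices.
\end{theorem}

\subsection{Lines and assignments}
Call the sets $N(x)$, $x\in V$, \emph{lines}, and let $\lines$ be the set of lines. Distinct vertices have distinct neighbourhoods. Since $H$ has no cycle of length at most six, any vertices that are pairwise at distance two lie on a common line. In particular, the line through two vertices $u,v$ at distance two is $P_u\cap P_v$. So we can compute $\lines$, and it remains to decide which line belongs to which vertex.

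For arbitrary graphs, reconstruction from an unlabelled list of neighbourhoods is NP-complete \cite{Lal}, and for bipartite graphs it is equivalent to graph isomorphism \cite{AT}. We use the idea behind the latter result for the bipartite parts of our instance, and then show that the other parts have small generating sets.

For a line $\ell$ put $R(\ell)=\bigcup_{u\in\ell}P_u$, so that $R(N(x))=R_x$.

\begin{definition}
An \emph{assignment} is a bijection $\lambda\colon V\to\lines$ such that $\lambda(w)=N(w)$ for $w\in W$ and, for all $u,v\in V$,
$$u\in\lambda(v)\iff v\in\lambda(u),\qquad R(\lambda(v))=R_v.$$
\end{definition}

The map $v\mapsto N(v)$ is an assignment, and any other one will do as well.

\begin{lemma}
\label{lemma:assignment}
For every assignment $\lambda$, the graph $H'$ with neighbourhoods $\lambda(v)$ has the properties required in Theorem \ref{theorem:leafless}.
\end{lemma}
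\begin{proof}
There are no loops, because $\lambda(v)\subseteq R_v$. The walks of length two from $v$ in $H'$ reach the union of the lines through $v$, which is $P_v$. Those of length three reach $R(\lambda(v))=R_v$. Hence $H'$ is a cube root of $G$, and it has no leaves.

A cycle of length four or six in $H'$ gives a cyclic sequence of distinct vertices and distinct lines, and so a closed non-backtracking walk of the same length in $H$. This is impossible. An odd cycle of length at most seven gives a closed walk of length seven, and so an edge $uv$ of $H'$ and a vertex $z\in R_u\cap R_v$. Write $\lambda(u)=N(x)$. Then $R_x=R_u$, so $xv$ is an edge of $H$ inside $R_z$, contrary to (F2). Thus $H'$ has girth at least eight, and it has the same sets $P_v$ as $H$.

Let $I$ be the incidence graph between $V$ and $\lines$. It is the bipartite double cover of both $H$ and $H'$. If $H$ is bipartite, then $I$ consists of two copies of $H$, which forces $H'\cong H$.
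\end{proof}

\subsection{Splitting the problem into pieces}
Colour the incidence graph $I$ by giving $v\in V$ the colour $R_v$ and $\ell\in\lines$ the colour $R(\ell)$. For each $w\in W$, recolour $w$ and the line $N(w)$ with a new colour of their own. Assignments correspond to the colour-preserving automorphisms of $I$ of order two that exchange $V$ and $\lines$.

Now apply colour refinement: keep splitting the colours according to the number of neighbours of each colour, until nothing changes. This takes polynomial time, and all the automorphisms above preserve the refined colours. In particular $v$ and $N(v)$ have the same colour. The colours divide $V$ into \emph{classes} with two properties.
\begin{itemize}
\item[(C1)] If $v,v'$ are in the same class, then $R_v=R_{v'}$.
\item[(C2)] If $v,v'$ are in the same class, they have equally many neighbours in every class.
\end{itemize}
By (C2), for every walk starting at $v$ there is a walk starting at $v'$ that visits the same sequence of classes, and it can be chosen non-backtracking if the first one is. By (C1), no walk of length one or three has both ends in one class.

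A vertex is \emph{fixed} if it is alone in its class. Otherwise the vertex and its class are \emph{loose}. Since $H$ has no $4$-cycle, (C2) gives:
\begin{itemize}
\item[(C3)] A loose vertex has at most one fixed neighbour. A vertex adjacent to every vertex of a loose class is fixed.
\end{itemize}
The \emph{class graph} has the loose classes as its vertices, two of them being adjacent if $H$ has an edge between them. It can be read from $I$. Its connected components are called \emph{pieces}. We also regard a piece as a subset of $V$.

For a fixed vertex $v$ there is only one line of the same colour, so $\lambda(v)$ is known. For a piece $Z$, let $I_Z$ be the subgraph of $I$ induced by all vertices and lines whose colour is that of a fixed vertex or of a vertex of $Z$. To \emph{solve} $Z$ is to find a colour-preserving automorphism of $I_Z$ of order two that exchanges vertices with lines. Such an automorphism exists, namely the one given by $H$. No edge of $I$ joins colours from different pieces, so solutions of all the pieces combine to an assignment.

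Suppose that $Z$ is a bipartite component of the class graph, with sides $Z_1$ and $Z_2$. Let $J_i$ be the subgraph of $I_Z$ induced by the vertices of $Z_i$, the lines with colours from $Z_{3-i}$, and the fixed vertices together with their lines. Then $I_Z=J_1\cup J_2$. A solution restricts to a colour-preserving isomorphism $J_1\to J_2$ that exchanges each fixed vertex with its line. Conversely, any such isomorphism together with its inverse is a solution. Finding one is an instance of the search version of coloured graph isomorphism, which reduces to graph isomorphism in the standard way.

If $H$ is bipartite, then by (C1) each class lies on one side of $H$, so all pieces are bipartite. This proves the last statement of Theorem \ref{theorem:leafless}.

\subsection{Pieces that are not bipartite}
Call a set $K\subseteq V$ \emph{closed} if it contains all fixed vertices and all paths of length at most three with both ends in $K$. Let $\cl(S)$ be the smallest closed set containing $S$, and let $\deg_K v=|N(v)\cap K|$. A vertex outside a closed set has at most one neighbour in it. By (C2), the closure of a union of classes is a union of classes. Our goal is the following structural result.

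\begin{theorem}
\label{theorem:generate}
Every piece $Z$ that is not bipartite is contained in $\cl(S)$ for some set $S$ of $O(\log^2 n)$ vertices.
\end{theorem}

The proof adapts two classical ideas about projective planes: perspectivities, and the fact that a proper subplane is small, which underlies Miller's algorithm \cite{Miller}.

Call two vertices $z,w$ \emph{perspective} if $w\notin P_z$ but $P_z$ meets the class of $w$. By (C2), the second condition depends only on the two classes and is symmetric in them.

\begin{lemma}
\label{lemma:perspective}
If $z,w$ are perspective, then $\dist(z,w)=4$, and the paths of length four between them match $N(z)$ bijectively with $N(w)$. Moreover, $\deg_K z=\deg_K w$ for every closed set $K$ containing $z$ and $w$.
\end{lemma}
\begin{proof}
Take $w'\in P_z$ in the class of $w$. Then $N(z)\subseteq R_{w'}=R_w$. By (F2) we have $z\notin R_w$, and by assumption $z\notin P_w$. So $\dist(z,w)=4$ and every neighbour of $z$ is at distance three from $w$. Each of these neighbours therefore lies on exactly one path of length four from $z$ to $w$. The same holds for the neighbours of $w$. If $K$ contains $z$, $w$ and the second or the fourth vertex of such a path, it contains the whole path.
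\end{proof}

\begin{lemma}
\label{lemma:link}
Let $K$ be a closed union of classes, and let $y\in K$ be a loose vertex with $\deg_K y\geq 3$. Then $\deg_K$ takes the same value on all loose neighbours of $y$ in $K$.
\end{lemma}
\begin{proof}
Suppose that $z,w$ are such neighbours and $\deg_K z\neq\deg_K w$. Let $p\in K$ be a third neighbour of $y$. Exchanging $z$ and $w$ if necessary, we may assume that $\deg_K z\neq\deg_K p$. By (C3), some vertex $z'$ in the class of $z$ is not adjacent to $y$. The set $P_{z'}$ meets the classes of $w$ and $p$. Since $\deg_K z'=\deg_K z$, the vertex $z'$ is perspective to neither of them, so $w,p\in P_{z'}$. Now $y$ is at distance three from $z'$ and has two neighbours in $P_{z'}$, contrary to (F3).
\end{proof}

From now on $Z$ is a piece that is not bipartite.

\begin{lemma}
\label{lemma:regular}
All vertices of $Z$ have the same degree $k\geq 3$ in $H$.
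\end{lemma}
\begin{proof}
Take a shortest odd cycle of $Z$ in the class graph. It has no chord. Its length is at least five, since no walk of length three has both ends in one class. Suppose that it has consecutive classes $C_0,C_1,C_2,C_3$ such that the vertices of $C_1$ and $C_2$ have degree two.

The paths $v_0v_1v_2v_3$ with $v_i\in C_i$ cover $C_0$ and $C_3$, and both classes have at least two elements. So there are two such paths with $v_0\neq v_0'$ and $v_3\neq v_3'$, and these paths are disjoint. As $v_2\in R_{v_1}=R_{v_1'}$, there is a walk $v_1',\alpha,\beta,v_2$, where $\alpha\in\{v_0',v_2'\}$ and $\beta\in\{v_1,v_3\}$. The only neighbours of $v_1$ are $v_0$ and $v_2$, so $\beta=v_3$. The only neighbours of $v_2'$ are $v_1'$ and $v_3'$, so $\alpha=v_0'$. But then $C_0C_3$ is a chord, a contradiction.

Since the cycle is odd, it must have two consecutive classes of degree at least three. By Lemma \ref{lemma:link} with $K=V$, their two degrees alternate along every walk in the class graph that starts with them. As $Z$ is connected and not bipartite, all degrees in $Z$ are equal.
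\end{proof}

We first generate a single class.

\begin{lemma}
\label{lemma:class}
Every class $C$ of $Z$ is contained in the closure of $O(\log n)$ vertices.
\end{lemma}
\begin{proof}
By (C1), any two vertices of $C$ are at distance at most four. If $k<10$, the size of $C$ is therefore bounded. So let $k\geq 10$.

\emph{Case 1: there are $x_1,x_2\in C$ with $x_2\notin P_{x_1}$.} These vertices are perspective. Write $N(x_1)=\{b_1,\ldots,b_k\}$ and $N(x_2)=\{c_1,\ldots,c_k\}$, with $b_i$ matched to $c_i$. No $b_i$ is adjacent to $x_2$, so each $b_i$ is loose and has degree $k$. For $i\neq j$ the vertices $b_i$ and $c_j$ are perspective: the class of $c_j$ meets $N(x_1)\subseteq P_{b_i}$, while $c_i$ is the only neighbour of $x_2$ in $P_{b_i}$.

Let $M$ be a closed set containing $x_1,x_2,b_1,\ldots,b_{10}$ and ten neighbours of $b_1$. Put
$$d=\deg_M x_1=\deg_M x_2\geq 10,\qquad e=\deg_M b_1\geq 10.$$
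We have $b_i\in M$ if and only if $c_i\in M$. Hence any two of the $b_i$ in $M$ are perspective to a common $c_j\in M$, and all of them have $e$ neighbours in $M$. Two further observations follow from Lemma \ref{lemma:perspective}.
\begin{itemize}
\item[(a)] If $a\in M$ has a neighbour in $C$, then $\deg_M a=e$. Indeed, $a\in R_{x_1}$ and the class of $a$ meets $N(x_1)$. So either $a$ is one of the $b_i$, or by (F3) it is perspective to all of them but one.
\item[(b)] If $u\in M$ and $P_u$ meets $C$ but misses $x_1$ or $x_2$, then $\deg_M u=d$.
\end{itemize}
Suppose that $x\in C\setminus M$, and let $d',e'$ be the corresponding numbers for $M'=\cl(M\cup\{x\})$. We claim that $d'e'\geq 2de$. Since this product never exceeds $n^2$, the claim settles Case 1.

Let $\Omega$ be the set of ends $z$ of the paths $x_1,b,u,z$ in $M$ with $u\notin P_{x_2}\cup P_x$. There are at least $d-1$ choices of $b$ not adjacent to $x$. Such a vertex $b$ is at distance three from both $x_2$ and $x$, so by (F3) there are at least $e-3$ choices of $u$. By (b), there are then $d-1$ choices of $z$. Different paths have different ends, so
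$$|\Omega|\geq(d-1)^2(e-3).$$
Any of these vertices $u$ is perspective to $x$, so (b) for $M'$ also shows that $\deg_{M'}x=d'$.

Now count $\Omega$ starting from $x$. We have $\Omega\subseteq R_{x_1}=R_x$, and at most one vertex of $\Omega$ is adjacent to $x$. Every other $z\in\Omega$ is the end of a path $x,a,w,z$ in $M'$. Here $w\in P_x$, while the unique neighbour $u$ of $z$ in $P_{x_1}$ is not in $P_x$. Hence $w\notin P_{x_1}$. There are two kinds of vertices $w$.
\begin{itemize}
\item Those in $M$ have $d$ neighbours in $M$, by (b). There are at most $e+d'$ of them. Indeed, at most one vertex $a$ lies in $M$, it has $e$ neighbours there by (a), and every other $a$ has at most one.
\item Those outside $M$ have at most one neighbour in $M$. There are at most $d'e'$ of them, by (a) for $M'$.
\end{itemize}
It follows that
$$(d-1)^2(e-3)\leq 1+(e+d')d+d'e'.$$
Since $d,e\geq 10$, the left-hand side is at least $0.567\,d^2e$. If $d'e'<2de$, then $d'<2d$, and the right-hand side is at most $1+3de+2d^2\leq 0.501\,d^2e$. This contradiction proves the claim.

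\emph{Case 2: the vertices of $C$ are pairwise at distance two.} They then have a common neighbour $f$, which is fixed by (C3). Let $C'$ be a loose class adjacent to $C$. For distinct $x,x'\in C$ with neighbours $a,a'\in C'$, the walk $a,x,f,x',a'$ shows that $\dist(a,a')=4$. So Case 1 applies to $C'$. Every vertex of $C$ lies on a path of length two from $f$ to $C'$, and hence $C\subseteq\cl(C')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:generate}]
By Lemma \ref{lemma:class}, it suffices to show that $Z$ lies in the closure of $O(\log n)$ of its classes. Choose adjacent classes $C_1,C_2$ of $Z$. Adding at most four more classes and taking the closure gives a set $K$ in which the vertices of $C_1$ and $C_2$ have at least three neighbours each. We enlarge $K$ one class at a time.

Consider the walks in the class graph that use only classes contained in $K$. Let $\Sigma_i$ be the union of the classes reached from $C_i$ by such walks of even length, and put $Z_K=\Sigma_1\cup\Sigma_2$. By Lemma \ref{lemma:link} and induction along a walk, $\deg_K$ has a constant value $d_i\geq 3$ on $\Sigma_i$. By symmetry, assume that $d_1\leq d_2$. By (C3), each vertex of $\Sigma_2$ has at least $d_2-1$ neighbours in $\Sigma_1$. Thus $(d_2-1)|\Sigma_2|\leq d_1|\Sigma_1|$, which gives $|\Sigma_2|\leq\frac32|\Sigma_1|$ and $|\Sigma_1|\geq\frac25|Z_K|$.

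If $d_1=k$, then $K$ contains all neighbours of $Z_K$, so $Z_K=Z$. Otherwise some class $C$ of $Z$ adjacent to $C_1$ lies outside $K$. Put $K'=\cl(K\cup C)$. Then $\deg_{K'}$ exceeds $d_1$ on $C_1$, and by the previous paragraph applied to $K'$ it exceeds $d_1$ on all of $\Sigma_1$. So every vertex of $\Sigma_1$ has a neighbour in $K'\setminus K$. As $K$ is closed, these neighbours are loose and distinct. Therefore $|Z_{K'}|\geq|Z_K|+|\Sigma_1|\geq\frac75|Z_K|$, and the process ends after $O(\log n)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:leafless}]
By Lemma \ref{lemma:assignment} it is enough to solve every piece. Bipartite pieces are solved by Babai's algorithm in time $n^{O(\log^2 n)}$ \cite{Babai,Helf}.

For the other pieces, note that the neighbourhoods of the vertices of a set $S$ determine those of all vertices of $\cl(S)$ in polynomial time. They are known for fixed vertices. Suppose that $N(u)$ and $N(v)$ are known. If there is a path $u,a,v$, then
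$$\{a\}=N(u)\cap N(v),\qquad N(a)=P_u\cap P_v.$$
If there is a path $u,a,b,v$, then
$$\{a\}=N(u)\cap P_v,\quad \{b\}=N(v)\cap P_u,\quad N(a)=P_u\cap P_b,\quad N(b)=P_a\cap P_v.$$
We try every set $S$ of the size allowed by Theorem \ref{theorem:generate} and every map $S\to\lines$. We extend the map by these rules and test whether the result solves the piece. There are $n^{O(\log^2 n)}$ trials, and the one that agrees with $H$ on a generating set succeeds.
\end{proof}

\section{Allowing vertices of degree one}
\label{section:leaves}

We now prove Theorem \ref{theorem:cubes}. As in \cite{AA}, we find the core first and then attach trees to it. The difference is that there may be exponentially many possible cores, so the conditions imposed by the trees must be known in advance. This is the purpose of the set $W$.

Suppose that $G=H^3$, where $H\in\girth{8}$ is not a tree. Let $\tilde H$ be its core, with vertex set $\tilde V$. Then $\tilde H^3$ is the subgraph of $G$ induced by $\tilde V$. In this section $P_v$ and $N(v)$ refer to $\tilde H$. Every vertex $u\notin\tilde V$ belongs to a tree $T_v$ attached to the core at some vertex $v$. We call $v$ the \emph{link} of $u$ and $\dist(u,v)$ its \emph{depth}. Let $W$ be the set of all links.

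\begin{lemma}
\label{lemma:links}
From $G$, $\tilde V$ and the sets $P_v$ one can compute in polynomial time the link of every $u\notin\tilde V$, its depth if this is at most three, and the sets $N(v)$ for $v\in W$.
\end{lemma}
\begin{proof}
Let $u$ have link $v$ and depth $j$. The set $X=B_u\cap\tilde V$ is empty if $j>3$. Otherwise it is the ball of radius $3-j$ around $v$ in $\tilde H$. It equals $\{v\}$ if $j=3$, it is a larger clique of $G$ if $j=2$, and it is not a clique if $j=1$. This determines $j$.

If $j=2$, then $X=N(v)\cup\{v\}$. If $j=1$, then $N(v)\cup\{v\}=\{w\in\tilde V:X\subseteq B_w\}$ by Lemma \ref{lemma:walk}. Within $N(v)\cup\{v\}$, the vertex $v$ is the only one with no other element at distance two, so the sets $P_w$ identify it. Every link has a vertex of depth one attached to it, so we obtain $N(v)$ for all $v\in W$.

Finally, consider the subgraph of $G$ induced by the vertices of depth at least three. Each of its components lies in a single tree $T_v$ and contains a vertex of depth three. This gives the remaining links.
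\end{proof}

\begin{algorithm}[h!]
\caption{\textbf{Input:} $G$. \textbf{Output:} a cube root of $G$ in $\girth{8}$, if one exists.}
\label{algorithm:main}
\begin{algorithmic}
\STATE \textbf{if} $G$ is the cube of a tree \textbf{return} such a tree \cite{KeaCor}
\STATE compute $\tilde V$ (Lemma \ref{lemma:core})
\FOR{every sequence of seven vertices of $\tilde V$, taken as a seed}
 \STATE compute the sets $P_v$ for $v\in\tilde V$ (Theorem \ref{theorem:parity})
 \STATE compute the links, the depths, and $N(v)$ for $v\in W$ (Lemma \ref{lemma:links})
 \STATE find a core consistent with these data (Theorem \ref{theorem:leafless})
 \STATE at each $v\in W$ attach a tree root of $G[V(T_v)]$ with these depths (Lemma \ref{lemma:tree})
 \STATE \textbf{if} the result is a cube root of $G$ in $\girth{8}$ \textbf{return} it
\ENDFOR
\STATE \textbf{return} ``no root''
\end{algorithmic}
\end{algorithm}

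\begin{proof}[Proof of Theorem \ref{theorem:cubes}]
We run Algorithm \ref{algorithm:main}, abandoning an iteration if one of its steps fails or exceeds its time bound. This takes time $n^{O(\log^2 n)}$, and every graph returned is a correct root.

Suppose that $G$ has a root $H$ as above, and consider an iteration that uses a seed of $\tilde H$. All its steps succeed and produce a graph $H'\in\girth{8}$. The cubes of $H$ and $H'$ agree on $\tilde V$ and on each $V(T_v)$. For any other pair of vertices, the distance is the sum of their depths and of the distance between their links, where a core vertex counts as its own link. At least one of the two links lies in $W$. A vertex $v\in W$ has the same sets $N(v)$, $P_v$ and $B_v\cap\tilde V$ in both cores, and so the same distances up to three. The depths up to three also agree. Hence $(H')^3=G$.

For bipartite roots, we abandon every iteration in which some piece is not bipartite, solve the pieces with the oracle, and return only bipartite graphs. Correctness follows in the same way from the last statement of Theorem \ref{theorem:leafless}.
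\end{proof}

\section{Hardness results}
\label{section:hardness}

Two vertices of a generalized $m$-gon $\Gamma$ are \emph{opposite} if their distance is $m$. Let $\Opp(\Gamma)$ be the graph of this relation, that is, the complement of $\Gamma^{m-1}$. This graph is often disconnected. To prove Theorem \ref{theorem:hard} we take some of its components from one polygon and the rest from another, and show that the complement of the result has a root only if the two polygons are isomorphic.

\subsection{Generalized polygons}
The \emph{$D$-subdivision} of a graph replaces every edge by a path of length $D$. We call the new vertices \emph{inner}. We use two standard facts \cite[Section 5.6]{GR}, \cite[Chapter 1]{VM}.
\begin{itemize}
\item A thick generalized $m$-gon has constant degrees $s+1$ and $t+1$ on its two sides, and $s=t$ if $m$ is odd. We take $s\geq t$ and call $(s,t)$ its \emph{order}.
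\item A generalized polygon that is not thick is a cycle, or the $D$-subdivision of a multiple edge or of a thick generalized polygon, for some $D\geq 2$.
\end{itemize}

\begin{lemma}
\label{lemma:polygon}
If $H\in\girthplus{2r+2}$ and the complement of $H^r$ is disconnected, then $H$ is a generalized $(r+1)$-gon.
\end{lemma}
\begin{proof}
Call two vertices \emph{far} if their distance exceeds $r$. Take an edge $ab$ of $H$ whose ends lie in different components $A\ni a$ and $A'\ni b$ of the complement of $H^r$. If $z$ is far from $a$, it is not far from $b$, so $\dist(b,z)=r$ and $\dist(a,z)=r+1$. By (F2) applied to $B_a$ and $B_b$, no edge has both ends at the same distance from $a$. Thus $H$ is bipartite.

Extending the path from $b$ to such a vertex $z$ by one edge gives a neighbour of $z$ that is far from $b$, and so lies in $A'$. By induction every vertex of $A$ has a neighbour in $A'$, and hence has eccentricity $r+1$.

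Call a set $X$ \emph{good} if its vertices have eccentricity $r+1$ and every vertex far from one of them is in $X$. We have shown that $A$ is good. We claim that if $X$ is good, then so is the set $N(X)$ of all neighbours of vertices of $X$. Let $c$ be adjacent to $x\in X$. A vertex at distance $r+2$ from $c$ would be far from $x$ and so lie in $X$, which is impossible. Now take a path of length $r+1$ from $c$ to a vertex $z$. If its second vertex is $x$, extending it beyond $z$ gives a neighbour of $z$ far from $x$. Otherwise the vertex before $z$ is far from $x$. In both cases $z\in N(X)$, which proves the claim.

As $H$ is connected, its diameter is $r+1$. A bipartite graph of this diameter that contains a cycle has girth at most $2r+2$.
\end{proof}

\begin{lemma}
\label{lemma:vertices}
Let $\Gamma$ be a thick generalized $m$-gon. If $m=3$, then $\Opp(\Gamma)$ determines $\Gamma$ up to isomorphism. If $m=4$, then $\Opp(\Gamma)$ has two components, neither of them complete, and each of them determines $\Gamma$ up to isomorphism.
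\end{lemma}
\begin{proof}
Two neighbours of a vertex $x$ have a common opposite vertex, found by walking $m-1$ steps from $x$ through a third neighbour. So each side of $\Gamma$ lies in one component of $\Opp(\Gamma)$. For $m=3$ the graph $\Opp(\Gamma)$ is thus connected and bipartite, and $\Gamma$ is its bipartite complement. For $m=4$ the components are the two sides. The maximal independent sets of one component are the neighbourhoods in $\Gamma$ of the vertices of the other side.
\end{proof}

For edges $f,g$ of $\Gamma$, let $\delta(f,g)$ be their distance in the line graph. They are \emph{opposite} if $\delta(f,g)=m$, that is, if all distances between their ends are at least $m-1$. The next lemma is a special case of a characterization of adjacent chambers in buildings due to Abramenko and Van Maldeghem \cite{AVM}. We include a proof.

\begin{lemma}
\label{lemma:edges}
Let $c,d,e$ be distinct edges of a thick generalized $m$-gon, where $m\in\{3,4\}$. They share a vertex if and only if no edge is opposite to exactly one of them.
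\end{lemma}
\begin{proof}
An edge is opposite either to none of the edges at a given vertex or to all of them but one. This gives one implication.

Conversely, suppose that no edge is opposite to exactly one of $c,d,e$. Then for every edge $f$ the largest of $\delta(f,c),\delta(f,d),\delta(f,e)$ is attained at least twice. Otherwise we could move $f$ away from the farthest edge, step by step, until it is opposite to that edge alone. Taking $f=c,d,e$ shows that the three pairwise distances have a common value $\ell\leq 4$. If $\ell=1$, the edges share a vertex.

Suppose that $\ell$ is even, and let $f$ be the middle edge of a shortest path from $c$ to $d$. Then $\delta(f,e)\leq\ell/2$, so an end of $f$ is within distance $\ell/2-1$ of $e$. This end is also within distance $\ell/2-1$ of $c$ or $d$. Hence $\delta(c,e)<\ell$ or $\delta(d,e)<\ell$, a contradiction.

Suppose that $\ell=3$. Write $c=c_1c_2$ and $d=d_1d_2$, where $c_1$ and $d_1$ have a common neighbour $x$. Taking $f=xc_1$ gives $\delta(f,e)=2$, so $e=e_1e_2$ with $e_1$ a third neighbour of $x$. Choose a neighbour $d_2'\neq x,d_2$ of $d_1$. The path $c_2,c_1,x,d_1,d_2'$ has length at most $m+1$, so it lies on a cycle of length $2m$. Let $x^*$ be the vertex of this cycle opposite to $x$, and let $y_c,y_d$ be its neighbours on the halves containing $c_1$ and $d_1$.

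Since $\dist(x^*,c_2)=\dist(y_d,d_1)=m-2$, the edge $x^*y_d$ is opposite to neither $c$ nor $d$, and so it is not opposite to $e$. As $\dist(e_1,x^*)=m-1$ and $\dist(e_1,y_d)=m$, this forces $\dist(e_2,x^*)=m-2$. Hence $x^*y_c$ is opposite to neither $c$ nor $e$. But it is opposite to $d$, because $\dist(d_1,y_c)=m$ and the unique path of length $m-1$ from $d_1$ to $x^*$ passes through $d_2'$ rather than $d_2$. This is a contradiction.
\end{proof}

\subsection{The reduction}
Let $\Gamma,\Gamma'$ be thick generalized $m$-gons, where $m\in\{3,4\}$ and $r+1=mD$. We may assume that they have the same order $(s,t)$.

Each graph $G$ constructed below is the complement of a disjoint union of at least two components of opposition graphs of generalized $(r+1)$-gons. By Lemma \ref{lemma:walk}, no neighbourhood in such a union contains another. So no closed neighbourhood in $G$ contains another, and a root of $G$ has no leaves. By Lemma \ref{lemma:polygon}, \emph{every $r$-th root of $G$ in $\girth{2r+2}$ is a generalized $(r+1)$-gon}. In particular it is bipartite, so both versions of the problem have the same answer.

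\begin{proof}[Proof of Theorem \ref{theorem:hard} for $D=1$]
Here $r=3$ and $m=4$. Fix a component of $\Opp(\Gamma)$. For each of the two components of $\Opp(\Gamma')$, let $G$ be the complement of its disjoint union with the fixed one. If $\Gamma\cong\Gamma'$, one of these two graphs is isomorphic to $\Gamma^3$.

Conversely, let $H\in\girth{8}$ be a cube root of one of them. If $H$ is not thick, it is an $8$-cycle, a subdivided multiple edge or a subdivided complete bipartite graph. In each case $\Opp(H)$ has a complete component, which contradicts Lemma \ref{lemma:vertices} for $\Gamma$ and $\Gamma'$. So $H$ is thick, and the same lemma gives $\Gamma\cong H\cong\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:hard} for $D\geq 2$]
The $D$-subdivision $\Gamma_D$ of $\Gamma$ is a generalized $(r+1)$-gon. Its opposition graph is the disjoint union of $\Opp(\Gamma)$ and a graph $X(\Gamma)$ on the inner vertices. Let $G$ be the complement of the disjoint union of $\Opp(\Gamma')$ and $X(\Gamma)$. If $\Gamma\cong\Gamma'$, then $G\cong(\Gamma_D)^r$.

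Conversely, let $H\in\girth{2r+2}$ be an $r$-th root of $G$. We first identify its parameters from the degrees of $\Opp(H)$. In a generalized polygon, each vertex opposite to $v$ is reached by exactly one shortest path starting with a given edge at $v$. Put $F=(st)^{m/2}$. Counting these paths shows that $X(\Gamma)$ is regular of degree $F$, and that the degrees of $\Opp(\Gamma')$ are $F/s$ and $F/t$. So the smallest degree $\mu$ of $\Opp(H)$ and the ratio $\rho=s$ of the largest degree to the smallest satisfy
$$1<\mu\leq\rho^{m-1}.$$
A cycle or a subdivided multiple edge would have $\mu=1$. A thick $(r+1)$-gon of order $(a,b)$ would have $\rho=a/b$ and $\mu=(ab)^{(r+1)/2}/a>\rho^{m-1}$, since $r+1\geq 2m$. So $H$ is a proper subdivision of a thick generalized $m'$-gon $\Delta$, say of order $(a,b)$. The degrees of $\Opp(H)$ are then $F'=(ab)^{m'/2}$, $F'/a$ and $F'/b$. It follows that $(a,b)=(s,t)$ and $m'=m$, so $H=\Delta_D$. Separating the vertices of largest degree from the others gives
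$$X(\Delta)\cong X(\Gamma),\qquad\Opp(\Delta)\cong\Opp(\Gamma').$$
By Lemma \ref{lemma:vertices}, the second isomorphism implies $\Delta\cong\Gamma'$.

It remains to show that $X(\Gamma)$ determines $\Gamma$. For $1\leq i<D$, let the $i$-th \emph{layer} consist of the inner vertices at distance $i$ from a chosen side of $\Gamma$. It has one vertex on each edge of $\Gamma$. The vertex of layer $i$ on an edge $f$ is opposite precisely to the vertices of layer $i'$ on the edges opposite to $f$, where $i'=i$ for $m=4$ and $i'=D-i$ for $m=3$.

Consider the triples of distinct vertices of $X(\Gamma)$ such that no vertex of $X(\Gamma)$ is adjacent to exactly one member. Each such triple lies in a single layer. By Lemma \ref{lemma:edges}, they are exactly the triples in one layer whose edges share a vertex of $\Gamma$. Joining two vertices whenever they lie in such a triple therefore produces $D-1$ disjoint copies of the line graph of $\Gamma$. By Whitney's theorem \cite{Whi}, a connected graph other than $K_3$ and $K_{1,3}$ is determined by its line graph. Hence $\Gamma\cong\Delta\cong\Gamma'$.
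\end{proof}

\section{Conclusions and open problems}
\label{section:conclusions}

For cubes, recognition at girth $2r+2$ has a quasipolynomial algorithm and is at least as hard as the isomorphism of generalized quadrangles. A dichotomy between polynomial and NP-complete cases, as asked for in \cite{AA}, would therefore give a polynomial isomorphism test for quadrangles, unless all of NP has quasipolynomial algorithms.

The main question left open is whether Theorem \ref{theorem:cubes} extends to $r\geq 4$. Theorem \ref{theorem:parity} still applies, and Corollary \ref{corollary:deadend} handles roots without dead ends. However, for larger $r$ parity alone no longer separates distance two from distance four, so our method does not produce the set of lines.

By the Feit--Higman theorem \cite{FH}, finite thick generalized $m$-gons with $m\geq 3$ exist only for $m\in\{3,4,6,8\}$. The construction of Section \ref{section:hardness} is thus unavailable when $r+1$ is divisible by neither $3$ nor $4$. Is recognition at girth $2r+2$ polynomial for all such $r$?

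Finally, we do not know whether a piece that is not bipartite can actually occur in Section \ref{section:algorithm}. If it cannot, the whole problem for cubes reduces to graph isomorphism in polynomial time.

\end{document}
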